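\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\BD}{\mathbf{D}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fb}{\mathfrak{b}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

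\begin{document}

\title{A short proof of the generalized Colmez--Greenberg--Stevens formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Xie's formula, which relates Fontaine--Mazur
$\CL$-invariants to the derivatives of the parameters of a triangulated
family of $B$-pairs, of any rank and over any $p$-adic field. One explicit
linear form on flag-preserving endomorphisms reduces the formula to the
fundamental exact sequence and the local reciprocity law. We also determine
how the constant in the formula depends on the normalization of the monodromy
operator.
\end{abstract}

\section{Introduction}

An elliptic curve over $\BQ$ with split multiplicative reduction at $p$ has a
Tate period $q$, and the number $\CL=\log(q)/v_p(q)$ governs the exceptional
zero conjecture of Mazur, Tate and Teitelbaum \cite{MTT}. The local half of the
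proof of that conjecture by Greenberg and Stevens \cite{GS} is the identity
\[
\CL=-2\,\alpha'(2)/\alpha(2),
\]
where $\alpha(k)$ is the $U_p$-eigenvalue in weight $k$ of the Hida family
through the curve. Colmez removed the ordinarity assumption. In the language of
triangulations, and with the weight $w$ of the cyclotomic character equal to
$1$, his result reads as follows.

\begin{thm}[\cite{Cz}]\label{thm:colmez}
Consider a family of $2$-dimensional representations of $G_{\BQ_p}$ with
triangulation parameters $(\delta_1,\delta_2)$. At a semistable non-crystalline
point with Fontaine--Mazur invariant $\CL$ one has
\[
\frac{\rd\delta_2(p)}{\delta_2(p)}-\frac{\rd\delta_1(p)}{\delta_1(p)}
+\CL\,\bigl(\rd w(\delta_2)-\rd w(\delta_1)\bigr)=0 .
\]
\end{thm}

In rank $2$, Zhang \cite{Zhang} replaced $\BQ_p$ by a finite extension $K$, and
Pottharst \cite{Pott} allowed non-\'etale $(\varphi,\Gamma)$-modules. In higher
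rank, Ding \cite[\S3.3]{Ding} treated non-critical special triangulations, and
He \cite[\S9]{He} treated non-critical semistable representations of
$G_{\BQ_p}$ with distinct Frobenius eigenvalues. Both use the cohomology of
$(\varphi,\Gamma)$-modules and induction on the rank, and both also obtain a
converse. Xie \cite[Theorem 1.2]{Xie}, extending \cite{Xie0}, gave a formula for
arbitrary $K$, rank and monodromy, which requires neither a non-critical
triangulation nor a semisimple Frobenius. This is the theorem that we reprove.

The $\CL$-invariant depends on the scaling of the monodromy operator. We
therefore fix any $\nu\in\BQ_p^\times$ and normalize $N$ by
$N(\log[\tilde p])=-\nu$. For vectors indexed by the embeddings $\tau$ of $K$ we
put $\vec x\cdot\vec y=\sum_\tau x_\tau y_\tau$.

\begin{thm}\label{thm:main}
Let $S$ be an affinoid $E$-algebra, $z\in\Max(S)$, and $\CW$ an $S$-$B$-pair of
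$G_K$ which is locally triangulable at $z$ with parameters
$(\delta_1,\dots,\delta_n)$. Suppose that $\CW_z$ is semistable, and let $s<t$
be indices for which its Fontaine--Mazur invariant $\vec\CL_{s,t}$ is defined
$($Definition \ref{defn:L}$)$. Then at $z$
\begin{equation}\label{eq:main}
\frac1\nu\left(\frac{\rd\delta_t(p)}{\delta_t(p)}
-\frac{\rd\delta_s(p)}{\delta_s(p)}\right)
+\vec\CL_{s,t}\cdot\bigl(\rd\vec w(\delta_t)-\rd\vec w(\delta_s)\bigr)=0 .
\end{equation}
\end{thm}

The formula printed in \cite{Xie}, where the scaling of $N$ is not specified, is
the case $\nu=[K:\BQ_p]$. The coefficient $1/\nu$ is forced (Remark
\ref{rem:constant}). Thus with the more usual choice $\nu=1$, made in
\cite{Xie0}, one has to delete the factor $1/[K:\BQ_p]$ from the printed
formula, or equivalently read its dot product as an average over $\tau$.

Here is the idea. A tangent vector at $z$ gives cocycles with values in the
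flag-preserving endomorphisms $X$ of the two components of $\CW_z$. Their
diagonal entries are the logarithmic derivatives of the $\delta_i$. We apply to
them the linear form
\[
\beta(X)=\frac{X_{st}-u\,(X_{tt}-X_{ss})}{t_\cyc},
\]
where the matrix entries are taken in a basis of $\BD_\st(\CW_z)$, and $u$ is a
Kummer period lifting $\vec\CL_{s,t}$. This form has values in $\BB_{e,E}$ on one
component and in $\BB^+_{\dR,E}$ on the other. The fundamental exact sequence
then produces an $E$-valued cochain whose coboundary is a cup product, and the
vanishing of that cup product is (\ref{eq:main}).

Much of this has precedents. The final appeal to the reciprocity law is the
argument of \cite{GS}; see also \cite{Zhang,Pott}. Taking matrix entries of the
deformation cocycle in a basis of $\BD_\st$ is the method of \cite{Cz}. The
three entries above, and the Kummer class attached to $\vec\CL_{s,t}$, occur in
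\cite{Xie0,Xie}. Describing trianguline deformations by flag-preserving
endomorphisms is standard (see \cite{Chen}). Our contribution is the form
$\beta$ and its use on the cocycles themselves.

This removes the main body of the proof in \cite{Xie}. There the deformation
class is sent to the Galois cohomology of $\BB_{\log,E}$. Its triangular shape
and its diagonal then have to be recovered, by means of a projection vanishing
theorem, a description of the kernel of $N$ on cohomology, and a computation
with crystalline periods. After that, a filtration is modified to obtain an
admissible module and so a Galois representation. We need none of these steps.
Nor do we use $(\varphi,\Gamma)$-modules, their duality theory, or any
computation of the higher cohomology of period rings.

Section \ref{sec:B} lists the standard facts that we use. Section
\ref{sec:cocycle} constructs the cocycles, Section \ref{sec:rec} the period $u$,
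and Section \ref{sec:L} the form $\beta$. Section \ref{sec:proof} puts them
together.

\section*{Notations}

Throughout, $K/\BQ_p$ is finite, with ring of integers $\fo_K$, maximal
unramified subfield $K_0$ and absolute Galois group $G_K$. We put
$f=[K_0:\BQ_p]$ and write $\chi$ for the cyclotomic character. The coefficient
field $E$ is finite over $\BQ_p$ and contains all conjugates of $K$, and $\tau$
runs over the embeddings $K\hookrightarrow E$. We identify $K\otimes_{\BQ_p}E$
with $\prod_\tau E$. Put $R=K_0\otimes_{\BQ_p}E$. For an $R$-module $D$ we write
$D_K=K\otimes_{K_0}D=\bigoplus_\tau D_\tau$.

We take $v_p(p)=1$ and $\log p=0$. The reciprocity map $\rec_K$ sends
uniformizers to geometric Frobenius elements. The rule $\epsilon=\psi\circ\rec_K$
is a bijection between continuous additive characters $\psi:G_K\to E$ and
$\epsilon:K^\times\to E$. For such an $\epsilon$ we define $\epsilon_\tau\in E$ by
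$\epsilon(x)=\sum_\tau\epsilon_\tau\,\tau(\log x)$ for $x\in\fo_K^\times$.

\section{$B$-pairs and triangulations}\label{sec:B}

\subsection{Fontaine's rings}

We use the rings $\BB_e\subset\BB_{\log}\subset\BB_\dR$ and $\BB_+:=\BB_\dR^+$ of
\cite{Fon,Ber02}. A subscript $E$ means $\otimes_{\BQ_p}E$. One has
$\BB_e=\BB_{\log}^{\varphi=1,N=0}$. The uniformizer $t_\cyc$ of $\BB_+$ is a unit
of $\BB_{\log}$, with $\varphi t_\cyc=pt_\cyc$, $Nt_\cyc=0$ and
$\sigma t_\cyc=\chi(\sigma)t_\cyc$ for $\sigma\in G_K$. The fundamental exact
sequence says that
\begin{equation}\label{eq:fund}
\BB_{e,E}\cap\BB_{+,E}=E,\qquad \BB_{e,E}+\BB_{+,E}=\BB_{\dR,E}.
\end{equation}

For $0\neq x\in\fo_K$, choose a compatible system $\tilde x$ of $p$-power roots
of $x$, and let $\kappa_x:G_K\to\BZ_p$ be its Kummer cocycle. It defines a class
in $H^1(G_K,E(1))$. The element $u_x=\log[\tilde x]$ of $\BB_{\log}$ satisfies
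\cite[\S\S3--4]{Fon}
\begin{equation}\label{eq:ux}
\varphi u_x=pu_x,\quad Nu_x=-\nu v_p(x),\quad u_x\in\log x+t_\cyc\BB_+,\quad
\sigma u_x=u_x+\kappa_x(\sigma)t_\cyc .
\end{equation}

\subsection{Semistable $B$-pairs}

An $E$-$B$-pair $W=(W_e,W_+)$ consists of a finite free $\BB_{e,E}$-module $W_e$
and a $\BB_{+,E}$-lattice $W_+$ in $W_\dR=\BB_\dR\otimes_{\BB_e}W_e$, with
compatible continuous semilinear actions of $G_K$ \cite{Ber08,Naka}. Replacing
$E$ by an affinoid algebra $S$, and completing the tensor products, gives
$S$-$B$-pairs.

Put $D=\BD_\st(W)=(\BB_{\log}\otimes_{\BB_e}W_e)^{G_K}$. Then
$\dim_{K_0}D\le\operatorname{rank}_{\BB_e}W_e$, and $W$ is \emph{semistable} when
equality holds. In that case $D$ is a filtered $(\varphi,N)$-module, free over
$R$, and \cite[\S2.3]{Ber08}
\begin{equation}\label{eq:comp}
\BB_{\log}\otimes_{\BB_e}W_e=\BB_{\log}\otimes_{K_0}D,\qquad
t_\cyc^mW_+=\sum_{i\in\BZ}t_\cyc^{m-i}\BB_+\otimes_K\Fil^iD_K\quad(m\in\BZ).
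\end{equation}
The first identification respects $G_K$, $\varphi$ and $N$. On its left side,
$\varphi$ and $N$ act through $\BB_{\log}$.

\subsection{Triangulations and refinements}

A continuous character $\delta:K^\times\to S^\times$ has a weight
$\vec w(\delta)=(w_\tau(\delta))_\tau$, defined by
$\log\delta(x)=\sum_\tau w_\tau(\delta)\tau(\log x)$ for $x$ near $1$. Locally on
$\Max(S)$ it defines a rank one $S$-$B$-pair $W(\delta)$ (\cite[\S1.4]{Naka},
\cite[\S3.1]{Xie}). This construction is multiplicative and commutes with base
change. If $\delta=\eta\circ\rec_K$ for a character $\eta$ of $G_K$, it gives the
$B$-pair of $\eta$.\footnote{In \cite{Xie} the unramified factor, with value $a$
on uniformizers, is defined by the rank one $\varphi$-module on which
$\varphi^f=a$. For $a-1$ topologically nilpotent, this is the crystalline module
of the unramified Galois character sending geometric Frobenius to $a$.}
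In particular, let $A=E[Z]/(Z^2)$ and $\delta=\delta_z(1+Z\epsilon)$, where
$\delta_z$ is $E^\times$-valued and $\epsilon=\psi\circ\rec_K$. Then
\begin{equation}\label{eq:rank1}
W(\delta)\simeq W(\delta_z)\otimes_EA(1+Z\psi),\qquad
\frac{\rd\delta(p)}{\delta(p)}=\epsilon(p)\,\rd Z,\qquad
\rd w_\tau(\delta)=\epsilon_\tau\,\rd Z .
\end{equation}

A \emph{triangulation} of $\CW$ with parameters $(\delta_1,\dots,\delta_n)$ is a
flag $0=\Fil_0\CW\subset\dots\subset\Fil_n\CW=\CW$ of saturated sub-$B$-pairs
with $\gr_i\CW\simeq W(\delta_i)$. \emph{Locally triangulable at $z$} means that
such a flag exists on an affinoid neighborhood of $z$.

If a triangulated $E$-$B$-pair $W$ is semistable, so is each $\Fil_iW$, by the
left exactness of $\BD_\st$ and the dimension inequality above. The submodules
$\CF_iD=\BD_\st(\Fil_iW)$ carry the filtration induced from $D$, and form the
\emph{refinement} of $D$ attached to the triangulation.

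\section{$1$-cocycles from triangulated deformations}\label{sec:cocycle}

Let $W$ be a triangulated $E$-$B$-pair. For $\star\in\{e,+,\dR\}$, let
$\fb_\star$ be the module of $\BB_{\star,E}$-linear endomorphisms of $W_\star$
that preserve the flag. Both $\fb_e$ and $\fb_+$ lie in $\fb_\dR$, and $G_K$ acts
on all three by $\sigma(X)=\sigma\circ X\circ\sigma^{-1}$. An element
$X\in\fb_\star$ acts on $\gr_iW_\star$ by a scalar $X_{ii}\in\BB_{\star,E}$.

Let $\CW$ be a triangulated $A$-$B$-pair whose reduction modulo $Z$ is $W$ with
its triangulation. Write its parameters as $\delta_{i,z}(1+Z\epsilon_i)$, with
$\epsilon_i=\psi_i\circ\rec_K$. The next lemma is the triangular version of the
usual description of extensions of $B$-pairs by cocycles \cite[\S2]{Naka}.

\begin{lem}\label{lem:cocycle}
There are continuous $1$-cocycles $c_e:G_K\to\fb_e$ and $c_+:G_K\to\fb_+$, and an
element $Y\in\fb_\dR$, such that for all $\sigma$ and $i$
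\[
c_+(\sigma)-c_e(\sigma)=\sigma(Y)-Y,\qquad
c_e(\sigma)_{ii}=c_+(\sigma)_{ii}=\psi_i(\sigma),\qquad Y_{ii}=0 .
\]
\end{lem}

\begin{proof}
By (\ref{eq:rank1}) we may fix identifications of $B$-pairs
$\gr_i\CW=\gr_iW\otimes_EA(1+Z\psi_i)$ that reduce to the identity modulo $Z$.
For $\star\in\{e,+\}$, take a basis $(w_i)$ of $W_\star$ adapted to the flag. Lift
$w_i$ to an element of $\Fil_i\CW_\star$ whose image in $\gr_i\CW_\star$ is
$w_i\otimes1$; any lift in $\Fil_i\CW_\star$ has this property after
multiplication by a scalar in $1+Z\BB_{\star,E}$. The lifts define an isomorphism
of flagged modules
\[
j_\star:W_\star\otimes_EA\xrightarrow{\ \sim\ }\CW_\star ,
\]
which is the identity modulo $Z$ and induces the fixed identifications on graded
pieces. Let $G_K$ act on $W_\star\otimes_EA$ through $W_\star$, and define
$c_\star$ and $Y$ by
\[
j_\star^{-1}\circ\sigma\circ j_\star=(1+Zc_\star(\sigma))\circ\sigma,\qquad
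j_+=j_e\circ(1+ZY).
\]
The first formula describes a continuous action, so $c_\star$ is a continuous
cocycle. Conjugating $(1+Zc_e(\sigma))\circ\sigma$ by $1+ZY$ gives
$c_+(\sigma)=c_e(\sigma)+\sigma(Y)-Y$. The diagonal entries are read off on the
graded pieces.
\end{proof}

\section{The reciprocity law and an auxiliary formula}\label{sec:rec}

We use local class field theory in the following form: there is an $E$-linear
isomorphism $H^2(G_K,E(1))\simeq E$ under which
\begin{equation}\label{eq:rec}
[\kappa_x]\cup[\psi]\longmapsto\psi(\rec_K(x))
\end{equation}
for all $x$ and all continuous additive $\psi:G_K\to E$. This is
\cite[Chapter XIV, \S\S1--2]{Serre} after passage to the limit, with the sign
absorbed in the isomorphism.

Let $\vec\CL=(\CL_\tau)_\tau\in K\otimes_{\BQ_p}E$. Since $\log\fo_K^\times$ spans
$K$ over $\BQ_p$, we can write $\vec\CL=\sum_j\log x_j\otimes r_j$ with
$x_j\in\fo_K^\times$ and $r_j\in E$. Put
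\[
u=\nu^{-1}u_p+\sum_jr_ju_{x_j}\in\BB_{\log,E},\qquad
\kappa=\nu^{-1}\kappa_p+\sum_jr_j\kappa_{x_j}.
\]
By (\ref{eq:ux}),
\begin{equation}\label{eq:u}
\varphi u=pu,\quad Nu=-1,\quad u\in\vec\CL+t_\cyc\BB_{+,E},\quad
\sigma u=u+\kappa(\sigma)t_\cyc .
\end{equation}

\begin{lem}\label{lem:aux}
Let $\psi:G_K\to E$ be a continuous additive character and
$\epsilon=\psi\circ\rec_K$. Then
$\nu^{-1}\epsilon(p)+\sum_\tau\CL_\tau\epsilon_\tau=0$ if and only if there is a
continuous map $h:G_K\to E$ with
\begin{equation}\label{eq:h}
h(\sigma\rho)=h(\sigma)+\chi(\sigma)h(\rho)+\kappa(\sigma)\psi(\rho)
\qquad(\sigma,\rho\in G_K).
\end{equation}
\end{lem}

\begin{proof}
Equation (\ref{eq:h}) says that $\kappa\cup\psi$ is the coboundary of $-h$. By
(\ref{eq:rec}), the class of $\kappa\cup\psi$ is
$\nu^{-1}\epsilon(p)+\sum_jr_j\epsilon(x_j)
=\nu^{-1}\epsilon(p)+\sum_\tau\CL_\tau\epsilon_\tau$.
\end{proof}

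\section{$\CL$-invariants}\label{sec:L}

Let $W$ be a semistable triangulated $E$-$B$-pair, and $D=\BD_\st(W)$. Fix $s<t$,
and give $\bar D=\CF_tD/\CF_{s-1}D$ the subquotient filtration.

\subsection{Perfect decompositions}

We recall the definition from \cite[\S6.2]{Xie}. An \emph{$s$-decomposition} is a
decomposition of $R$-modules $\bar D=Re_s\oplus L\oplus Re_t$ with the following
properties.
\begin{itemize}
\item $Re_s$ and $Re_s\oplus L$ are the images of $\CF_sD$ and $\CF_{t-1}D$.
\item $L$ and $P=Re_s\oplus Re_t$ are $(\varphi,N)$-submodules.
\item $Ne_t=e_s$, and $\varphi^fe_t=\alpha_te_t$, where $\alpha_t\in E^\times$ is
the eigenvalue of $\varphi^f$ on $\CF_tD/\CF_{t-1}D$.
\end{itemize}
It is \emph{perfect} if for each $\tau$ there are integers
$k_{s,\tau}\le k'_{s,\tau}<k'_{t,\tau}\le k_{t,\tau}$ and an element
$\CL_\tau\in E$ as follows. The filtration of the subspace $P_\tau$ jumps at
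$k_{s,\tau}$ and $k'_{t,\tau}$. The filtration of the quotient
$\bar D_\tau/L_\tau$ jumps at $k'_{s,\tau}$ and $k_{t,\tau}$. In both, the
intermediate step is the line spanned by
$v_\tau=e_{t,\tau}+\CL_\tau e_{s,\tau}$.

\begin{defn}\label{defn:L}
The \emph{Fontaine--Mazur $\CL$-invariant} $\vec\CL_{s,t}$ is defined when
$\bar D$ has a perfect $s$-decomposition, and it is then the vector
$(\CL_\tau)_\tau$.
\end{defn}

In \cite{Xie} one also asks that $s$ and $t$ be matched by the operator that $N$
induces on $\gr^\CF_\bullet D$. We do not use this condition.

We need two consequences of the definition. First, taking $m_\tau=k'_{t,\tau}$,
\begin{equation}\label{eq:perfect}
v_\tau\in\Fil^{m_\tau}\bar D_\tau\subset Ev_\tau\oplus L_\tau .
\end{equation}
Second, $N\varphi=p\varphi N$ gives $\varphi^fe_s=p^{-f}\alpha_te_s$. Hence $Re_t$
is the kernel of $\varphi^f-\alpha_t$ on $P$, and so is stable under $\varphi$.
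Thus for some $\lambda\in R^\times$
\begin{equation}\label{eq:phi}
\varphi e_t=\lambda e_t,\qquad\varphi e_s=p^{-1}\lambda e_s,\qquad
Ne_t=e_s,\qquad Ne_s=0 .
\end{equation}
The last equality holds because $N$ is nilpotent on the rank one module $Re_s$.

\begin{rem}
The vector $(\CL_\tau)_\tau$ does not depend on the decomposition. Indeed, mark
the data of a second perfect decomposition with a circle. Comparing eigenvalues
of $\varphi^f$ gives $e_t\equiv\mu e_t^\circ$ modulo $L^\circ$, with
$\mu\in R^\times$. Applying $N$ gives $e_s\equiv\mu e_s^\circ$. For a given $\tau$
we may assume $m_\tau\ge m_\tau^\circ$ by symmetry. Then
$v_\tau\in Ev_\tau^\circ\oplus L_\tau^\circ$ by (\ref{eq:perfect}), so
$\CL_\tau=\CL_\tau^\circ$.
\end{rem}

\subsection{The linear form $\beta$}

Fix a perfect $s$-decomposition, and let $u$ and $\kappa$ be attached to
$\vec\CL=\vec\CL_{s,t}$ as in Section \ref{sec:rec}. By (\ref{eq:comp}), applied
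to the $\Fil_iW$, every $X\in\fb_\dR$ acts on $\BB_\dR\otimes_{K_0}\bar D$ and
preserves its flag. So there is a unique $X_{st}\in\BB_{\dR,E}$ with
\begin{equation}\label{eq:entries}
Xe_s=X_{ss}e_s,\qquad
Xe_t\equiv X_{st}e_s+X_{tt}e_t\pmod{\BB_\dR\otimes_{K_0}L}.
\end{equation}
Define $\BB_{\dR,E}$-linear forms on $\fb_\dR$ by
\[
a(X)=X_{tt}-X_{ss},\qquad\beta(X)=t_\cyc^{-1}\bigl(X_{st}-u\,a(X)\bigr).
\]

\begin{prop}\label{prop:beta}
The form $\beta$ has the following properties.
\begin{enumerate}
\item[\rm(a)] $\beta(\fb_e)\subset\BB_{e,E}$.
\item[\rm(b)] $\beta(\fb_+)\subset\BB_{+,E}$.
\item[\rm(c)]
$\beta(\sigma(X))=\chi(\sigma)\,\sigma(\beta(X))+\kappa(\sigma)\,\sigma(a(X))$
for $X\in\fb_\dR$ and $\sigma\in G_K$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $X\in\fb_e$. Then $a(X)\in\BB_{e,E}$. By (\ref{eq:comp}), $X$ acts on
$\BB_{\log}\otimes_{K_0}\bar D$ and commutes with $\varphi$ and $N$. Thus
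$X_{st}\in\BB_{\log,E}$, and
\[
\varphi(Xe_t)=\lambda Xe_t,\qquad N(Xe_t)=Xe_s .
\]
Compare the coefficients of $e_s$, using (\ref{eq:phi}), (\ref{eq:entries}) and
the stability of $L$. This gives
\[
\varphi X_{st}=pX_{st},\qquad NX_{st}=-a(X).
\]
By (\ref{eq:u}), $u\,a(X)$ satisfies the same two equations. Hence $\beta(X)$ is
fixed by $\varphi$ and killed by $N$, so it lies in $\BB_{e,E}$.

(b) Let $X\in\fb_+$. Then $a(X)\in\BB_{+,E}$. Fix $\tau$ and put $m=m_\tau$. The
operator $X$ preserves $t_\cyc^m\Fil_tW_+$. So it preserves the $\tau$-part of the
image of this lattice in $\BB_\dR\otimes_{K_0}\bar D$, which by (\ref{eq:comp}) is
\[
\Lambda=\sum_it_\cyc^{m-i}\BB_+\otimes_K\Fil^i\bar D_\tau .
\]
By (\ref{eq:perfect}) we have $v_\tau\in\Lambda$, hence $Xv_\tau\in\Lambda$. Now
work modulo $\BB_\dR\otimes_K(Ev_\tau\oplus L_\tau)$. The terms of $\Lambda$ with
$i\ge m$ vanish, again by (\ref{eq:perfect}), so $\Lambda$ maps into
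$t_\cyc\BB_{+,E}\,e_{s,\tau}$. On the other hand, (\ref{eq:entries}) gives
\[
Xv_\tau\equiv\bigl(X_{st}-\vec\CL\,a(X)\bigr)e_{s,\tau}.
\]
As $\tau$ is arbitrary, $X_{st}-\vec\CL\,a(X)\in t_\cyc\BB_{+,E}$. Since also
$u-\vec\CL\in t_\cyc\BB_{+,E}$, we get $\beta(X)\in\BB_{+,E}$.

(c) The group $G_K$ acts trivially on $\bar D$, so $X\mapsto X_{st}$ and $a$ are
equivariant. The formula follows from $\sigma t_\cyc=\chi(\sigma)t_\cyc$ and
$\sigma u=u+\kappa(\sigma)t_\cyc$.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

A differential vanishes at $z$ if it vanishes on every tangent vector
$S\to E_z[Z]/(Z^2)$, where $E_z$ is the residue field at $z$. We pull $\CW$ and its
local triangulation back along such a vector, and rename $E_z$ as $E$. So we may
assume that $S=A$. Put $W=\CW_z$, and in the notation of Section
\ref{sec:cocycle} put $\psi=\psi_t-\psi_s$ and $\epsilon=\epsilon_t-\epsilon_s$.
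By (\ref{eq:rank1}), the left side of (\ref{eq:main}) is
\[
\Bigl(\nu^{-1}\epsilon(p)+\sum_\tau\CL_\tau\epsilon_\tau\Bigr)\rd Z .
\]
By Lemma \ref{lem:aux}, it suffices to find a continuous $h:G_K\to E$ satisfying
(\ref{eq:h}).

Take $c_e$, $c_+$ and $Y$ from Lemma \ref{lem:cocycle}. Then
$a(c_\star(\sigma))=\psi(\sigma)$ and $a(Y)=0$. By (\ref{eq:fund}) we can write
$\beta(Y)=y_e-y_+$ with $y_\star\in\BB_{\star,E}$. For $\star\in\{e,+\}$ put
\[
h_\star(\sigma)=\beta(c_\star(\sigma))+\chi(\sigma)\sigma(y_\star)-y_\star .
\]
By Proposition \ref{prop:beta} (a) and (b), $h_\star$ takes values in
$\BB_{\star,E}$. By (c) and $a(Y)=0$,
\[
\beta(c_+(\sigma))-\beta(c_e(\sigma))=\beta(\sigma(Y)-Y)
=(\chi(\sigma)\sigma-1)(y_e-y_+),
\]
which says that $h_e=h_+$. This common function $h$ takes values in
$\BB_{e,E}\cap\BB_{+,E}=E$. It is continuous, because $c_+$ is continuous and
$\beta:\fb_+\to\BB_{+,E}$ is a linear form on a finite free module.

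Finally, apply $\beta$ to $c_e(\sigma\rho)=c_e(\sigma)+\sigma(c_e(\rho))$. By (c),
\[
\beta(c_e(\sigma\rho))=\beta(c_e(\sigma))
+\chi(\sigma)\,\sigma\bigl(\beta(c_e(\rho))\bigr)+\kappa(\sigma)\psi(\rho).
\]
This relation is preserved when we add to $\beta\circ c_e$ the coboundary
$\sigma\mapsto\chi(\sigma)\sigma(y_e)-y_e$. So it holds for $h$. As $G_K$ fixes the
values of $h$, it is (\ref{eq:h}). Theorem \ref{thm:main} is proved. \qed

\begin{rem}\label{rem:constant}
No other constant can replace $1/\nu$ in (\ref{eq:main}). To see this, let
$d=[K:\BQ_p]$ and $\ell=\log(1+p)\ne0$. Take $\CL_\tau=\ell/\nu$ for all $\tau$,
with $u$ and $\kappa$ as in Section \ref{sec:rec}, and take
\[
\epsilon(x)=\log\mathrm{N}_{K/\BQ_p}(x)-d\ell\,v_p(x).
\]
Then $\epsilon_\tau=1$, so
\[
\epsilon(p)=-d\ell\neq0,\qquad\sum_\tau\CL_\tau\epsilon_\tau=d\ell/\nu .
\]
Lemma \ref{lem:aux} provides $h$, and (\ref{eq:h}) says that
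\[
\sigma\longmapsto
\begin{pmatrix}\chi(\sigma)&\kappa(\sigma)+Zh(\sigma)\\0&1+Z\psi(\sigma)\end{pmatrix}
\]
is a representation over $A$, say with basis $b_1,b_2$. Its parameters are
$\delta_1=\chi\circ\rec_K$ and $\delta_2=1+Z\epsilon$. By (\ref{eq:u}), its
reduction is semistable: $D$ has the basis $e_1=t_\cyc^{-1}b_1$, $e_2=b_2-ue_1$,
with $\varphi e_2=e_2$ and $Ne_2=e_1$. The filtration jumps at $-1$ and $0$, and
$\Fil^0D_K$ is spanned by $e_2+\vec\CL e_1$. Hence $\vec\CL_{1,2}=\vec\CL$, and
the two values displayed above force the coefficient $1/\nu$.
\end{rem}

\end{document}
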